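# Exact Number and Stability of the Libration Points in the Spatial Collinear Restricted Four-Body Problem with Non-Spherical Primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The libration points of the collinear restricted four-body problem with two equal oblate or prolate peripheral primaries are classified analytically, for every admissible mass parameter $\beta$ and shape parameter $A$. There are at most 14 points in the plane of the primaries and at most 22 in space, and both bounds are attained. The existence conditions of every family are determined. All in-plane points off the coordinate axes and all out-of-plane points are unstable. The stability of every non-degenerate point on the axes is decided, and three families are shown to be stable in the sense of Lyapunov. The outermost points of the $y$-axis have a single stability threshold in $\beta$ for each $A$. These theorems extend, and in places correct, numerical results obtained earlier for selected mass ratios.

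**Keywords** Collinear restricted four-body problem · Libration points · Out-of-plane equilibria · Linear stability · Lyapunov stability

## 1 Introduction

In the collinear restricted four-body problem, a test particle moves in the field of three primaries that rotate in Euler's configuration. For point masses the problem is well understood (e.g., Michalodimitrakis 1981; Leandro 2006; Palacios et al. 2019). In the symmetric case there are six libration points. Liu and Zhou (2022) treated the linear stability of the two non-collinear ones, and found numerically that on circular orbits they are stable when the central body carries more than about $0.854$ of the total mass.

Perturbed versions have more equilibria. Arribas et al. (2016a,b) studied the in-plane and out-of-plane points when the peripheral bodies radiate. Barrabés et al. (2017) analysed a repulsive Manev potential.

The closest earlier work is that of Suraj et al. (2020), who made the peripheral primaries oblate or prolate. They followed the in-plane points numerically, mainly for $\beta=0.1$ and $\beta=1000$. They found the off-axis points unstable in the cases examined, and left open whether out-of-plane points exist. A later numerical study of the collinear problem is Alrebdi et al. (2023), whose text was not available to us for comparison. We know of no analytical classification for this model.

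The present paper gives such a classification on the whole parameter domain, without numerical computation. The tools are classical: the rule of signs, the use of mutual distances as coordinates, and the Lagrange–Dirichlet argument. The main new ingredients are a monotonicity lemma that controls both off-axis families (Lemma 2) and a transversality argument for the stability threshold (Theorem 7).

Section 2 sets up the model. The libration points are counted in Sec. 3 and their stability is determined in Sec. 4. Section 5 draws a consequence for the regions of possible motion, and Sec. 6 collects the conclusions.

## 2 Mathematical model and equations of motion

In the model of Suraj et al. (2020), a spherical primary $P_0$ of mass $\beta m$ lies at the origin. Two primaries $P_1,P_2$ of mass $m$ and shape parameter $A$ lie at $(\pm\frac12,0,0)$. The squared angular velocity is $\Lambda=2(1+4\beta)+6A(1+8\beta)$. We double all lengths, so that $P_{1,2}=(\pm1,0,0)$, and put

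$$b=-6A,\qquad \lambda_0=\frac{2-b}{8},\qquad \lambda=\frac{\Lambda}{8}=\beta(1-b)+\lambda_0. \tag{1}$$

Prolate primaries correspond to $b>0$. The parameters are *admissible* if $\beta>0$ and $\lambda>0$. Equivalently, $b<2$ and $0<\beta<\beta_{\max}$, where $\beta_{\max}=\infty$ for $b\le1$ and $\beta_{\max}=\lambda_0/(b-1)$ otherwise. Admissibility is assumed throughout.

With $r_i$ the distance to $P_i$, the equations of motion become

$$\ddot x-2\dot y=W_x,\qquad \ddot y+2\dot x=W_y,\qquad \ddot z=W_z,$$

$$W=\frac{x^2+y^2}{2}+\frac1\lambda\Big\{\frac{\beta}{r_0}+\sum_{i=1}^2\Big(\frac1{r_i}-\frac{b}{3r_i^3}\Big)\Big\}. \tag{2}$$

They have the Jacobi integral $C=2W-(\dot x^2+\dot y^2+\dot z^2)$.

Write $s_i=r_i^2$, so that $s_2-s_1=4x$ and $s_1+s_2=2r_0^2+2$. Define

$$G(s)=s^{-3/2}-bs^{-5/2},\qquad g(r)=G(r^2),\qquad G_i=G(s_i),\qquad G_i'=G'(s_i),$$

$$S=\beta r_0^{-3}+G_1+G_2,\qquad T=b(r_1^{-5}+r_2^{-5}).$$

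Then

$$\lambda W_x=(\lambda-S)x+G_1-G_2,\qquad \lambda W_y=(\lambda-S)y,\qquad \lambda W_z=-Sz. \tag{3}$$

Let $d_i$ be the vector from $P_i$ to the particle, and put $c_0=3\beta r_0^{-5}$ and $c_i=-2G_i'$ for $i=1,2$. The Hessian and its trace are

$$\lambda D^2W=\lambda\,\mathrm{diag}(1,1,0)-S\,I+\sum_{i=0}^2c_i\,d_id_i^{T},\qquad \operatorname{tr}D^2W=2-\frac{2T}{\lambda}. \tag{4}$$

For $b\le0$ the function $G$ is positive and $G'<0$. For $b>0$ we need the following facts.

**Lemma 1.** *Let $0<b<2$.*

*(a) $G<0$ exactly on $(0,b)$. The derivative $G'$ decreases from $+\infty$ to $0$ on $(0,5b/3]$ and is negative afterwards. The function $1/G'$ is strictly convex on $(0,5b/3)$.*

*(b) $2G(s)>\lambda_0$ for $2\le s\le4$.*

*(c) If $b\le1$ and $0<x<1$, then $2g(1+x)>\lambda_0x$.*

*(d) Let $x>1$. If $(1-b)x^3\ge1$, then $2g(1+x)<\lambda_0$. If $(1-b)x^4\ge1$, then $2g(1+x)<\lambda_0x$.*

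*Proof.* (a) We have $1/G'=2s^{7/2}/(5b-3s)$. On $(0,5b/3)$ this is a product of positive, increasing, strictly convex functions.

(b) $G$ has no local minimum, and both $2G(2)=2^{-3/2}(2-b)$ and $2G(4)=(4-b)/16$ exceed $\lambda_0$.

(c) Both sides are affine in $b$. At $b=0$ we have $2(1+x)^{-3}>x/4$. At $b=1$ we have $2x(2+x)(1+x)^{-5}>x/8$.

(d) We have $2g(1+x)<2(1+x)^{-3}\le x^{-3/2}/4$. The first hypothesis gives $\lambda_0\ge(1+x^{-3})/8\ge x^{-3/2}/4$. The second gives $\lambda_0x\ge(x+x^{-3})/8\ge1/(4x)$. ∎

## 3 The libration points

By (3), no libration point has both $y\ne0$ and $z\neq0$. The set of libration points is symmetric under the three coordinate reflections, so we take $x,y,z\ge0$.

### 3.1 In-plane libration points

#### 3.1.1 The collinear points

On the positive $x$-axis the libration points are the zeros of

$$\Phi(x)=\lambda W_x(x,0,0)=\beta m(x)+\Phi_0(x), \tag{5}$$

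where

$$m(x)=(1-b)x-x^{-2},\qquad \Phi_0(x)=\lambda_0x-(x-1)\,g(|x-1|)-(x+1)\,g(x+1).$$

Put $B=-\Phi_0/m$. We call a zero *inner* if $x<1$ and *outer* if $x>1$. Let $x_*$ be the unique root in $(1,7/3)$ of the polynomial (7) below, and put $b_*=1-x_*^{-3}$.

**Theorem 1.**

*(i) For $b\le0$ there is exactly one outer point $L_{x1}$ and exactly one inner point $L_{x4}$.*

*(ii) For $b>0$ put $\beta_{\rm in}=\sup_{(0,1)}B$. This is positive if $b<34/65$ and zero otherwise. There are two inner points $L_{x4}<L_{x3}$ if $\beta<\beta_{\rm in}$, one if $\beta=\beta_{\rm in}$, and none if $\beta>\beta_{\rm in}$.*

*(iii) For $b>b_*$ there are two outer points $L_{x2}<L_{x1}$ for every $\beta$.*

*(iv) For $0<b<b_*$ put*

$$x_0=(1-b)^{-1/3},\qquad \beta^-=\max_{(x_0,\infty)}B,\qquad \beta^+=\min_{(1,x_0)}B.$$

*Then $0<\beta^-<\beta^+$. There is no outer point if $\beta^-<\beta<\beta^+$, one if $\beta=\beta^\pm$, and two otherwise. For $b=b_*$ the same count holds with $\beta^-=\beta^+=-\Phi_0'(x_*)/m'(x_*)$.*

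*Apart from the double zeros at the thresholds, $\Phi'>0$ at $L_{x1},L_{x4}$ and $\Phi'<0$ at $L_{x2},L_{x3}$.*

*Proof.* For $b\le0$ we have $\Phi'>0$, and $\Phi$ runs from $-\infty$ to $+\infty$ on each of $(0,1)$ and $(1,\infty)$. This proves (i).

Let $b>0$. The binomial series gives

$$\begin{aligned}\Phi&=-\frac{\beta}{x^2}+\lambda x+2\sum_{k\ \rm odd}(k+1)\Big[1-\frac{b(k+2)(k+3)}{6}\Big]x^k, &&0<x<1,\\ \Phi&=\lambda x-\frac{\beta}{x^2}-2\sum_{k\ \rm even}(k+1)\Big[1-\frac{bk(k-1)}{6}\Big]x^{-k-2}, &&x>1,\end{aligned}\tag{6}$$

where $k\ge0$. The brackets decrease with $k$, so each series has at most two changes of sign in its coefficients.

We use the Descartes–Laguerre rule: the number of positive zeros of a real power series in its interval of convergence, counted with multiplicity, is at most the number of sign changes of its coefficients (Pólya and Szegő 1976, Part V, Ch. 1). Hence $\Phi$ has at most two zeros on each interval. The same holds for $\Phi_0$.

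Moreover, $\Phi\to-\infty$ at both ends of $(0,1)$ and $\Phi\to+\infty$ at both ends of $(1,\infty)$. So an interval contains two simple zeros exactly when $\Phi$ changes sign there, and the signs of $\Phi'$ are as stated.

(ii) On $(0,1)$ we have $m<0$, so $\Phi>0$ exactly where $B>\beta$. Also $B(0^+)=0$ and $B(1^-)=-\infty$. The linear coefficient of $\Phi_0$ is $(34-65b)/8$. When it is non-positive, all the other coefficients are negative. This proves (ii).

(iii) For $0<b<2$,

$$\Phi_0(7/3)=-\frac{83}{1200}+b\Big(\frac{81}{256}+\frac{81}{10^4}-\frac7{24}\Big)<-\frac{83}{1200}+\frac{b}{30}<0 .$$

Thus $\Phi_0$ has two simple outer zeros $x_-<7/3<x_+$. Let $\Psi(x)$ be the value of $\Phi_0(x)$ at $b=1-x^{-3}$, so that $\Phi(x_0)=\Psi(x_0)$ for all $\beta$. With $u=x-1$, the function $8x^3(x^2-1)^4\Psi/u$ equals

$$\begin{aligned}&384+1024u+832u^2-320u^3-1088u^4-816u^5\\&\qquad-152u^6+186u^7+165u^8+62u^9+12u^{10}+u^{11}.\end{aligned}\tag{7}$$

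This polynomial has two changes of sign. It is positive at $u=0$ and for large $u$, and it is negative at $x=7/3$. So it has exactly one root $x_*$ in $(1,7/3)$, with $\Psi>0$ on $(1,x_*)$ and $\Psi<0$ on $(x_*,7/3]$.

Let $b>b_*$. If $b\ge1$ or $x_0\ge7/3$, then $m(7/3)\le0$, so $\Phi(7/3)<0$. Otherwise $\Phi(x_0)=\Psi(x_0)<0$. This proves (iii).

(iv) Let $b<b_*$. Then $\Phi_0(x_0)>0$ and $x_0<7/3$, so $x_0<x_-$. On $(1,x_0)$ the function $B$ is positive and tends to $+\infty$ at both ends. On $(x_0,\infty)$ it is positive exactly on $(x_-,x_+)$.

Hence $\Phi$ takes a negative value to the left of $x_0$ if and only if $\beta>\beta^+$, and to the right of $x_0$ if and only if $\beta<\beta^-$. If $\beta^+\le\beta^-$, the choice $\beta=\beta^+$ would give two zeros, with multiplicity, on each side of $x_0$. This is impossible.

For $b=b_*$, the point $x_*=x_-$ is a zero for every $\beta$. It is double only for the stated value of $\beta$. ∎

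Since (7) equals $290$ at $u=1$, we have $7/8<b_*<316/343$.

#### 3.1.2 The non-collinear points

On the $y$-axis put $s=y^2$. The libration points solve

$$h(s):=\beta s^{-3/2}+2G(1+s)=\lambda. \tag{8}$$

**Theorem 2.** *The positive $y$-axis always contains a libration point $L_{y1}$, at which $h'<0$ and $1+y^2>5b/3$. For $b\le0$ there is no other. For $b>0$, the point $L_{y1}$ has $y>1$ and is the only one with $y\ge1$. Put*

$$\beta_y=\sup_{0<s<1}\frac{\lambda_0-2G(1+s)}{s^{-3/2}+b-1},$$

*which is positive if $b>14/15$ and zero otherwise. In $0<y<1$ there are two further points $L_{y3}<L_{y2}$ if $\beta<\beta_y$, one if $\beta=\beta_y$, and none if $\beta>\beta_y$.*

*Proof.* We have $h(0^+)=\infty$ and $h(\infty)=0$. Also $h'<0$ whenever $1+s\ge5b/3$. This settles $b\le0$.

Let $b>0$. Lemma 1(b) gives $h(1)>\beta+\lambda_0>\lambda$. If $1\le s\le5b/3-1$, then $b>1$ and $h(s)>\lambda_0>\lambda$. So there is exactly one root with $s\ge1$, and it has the stated properties.

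The equation $h'=0$ reads

$$\tfrac32\beta=s^{5/2}(5b-3-3s)(1+s)^{-7/2},\qquad 0<s<\tfrac{5b}3-1<\tfrac73 .$$

The logarithmic derivative of the right side is

$$\frac{5-2s}{2s(1+s)}-\frac{3}{5b-3-3s},$$

and this has negative derivative on that interval. So $h'$ has at most two zeros and $h-\lambda$ has at most three, with multiplicity. At most two of the latter lie in $(0,1)$.

The function $h-\lambda$ is positive at both ends of $(0,1)$. It takes a negative value there exactly when $\beta<\beta_y$. Finally, $G$ has no local minimum and $2G(2)>\lambda_0$. So $\beta_y>0$ exactly when $2G(1)<\lambda_0$, that is, when $b>14/15$. ∎

By (3), the points off the axes satisfy $G_2-G_1=4\ell x$. Here $\ell=0$ in the $xy$-plane and $\ell=\lambda/4$ in the $xz$-plane. We treat both cases together, writing $v$ for the distance from the $x$-axis.

**Lemma 2.** *Let $0<b<2$ and $\ell\ge0$. Define $s_\ell\in(0,5b/3]$ by $G'(s_\ell)=\ell$.*

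*(a) In the quadrant $x,v>0$, the equation $G_2-G_1=4\ell x$ defines a single arc $\Gamma_\ell$. It starts at $(0,\sqrt{s_\ell-1})$ if $s_\ell\ge1$, and on the segment $0<x<1$, $v=0$, if $s_\ell<1$.*

*(b) The arc ends at a point $(x_\ell,0)$ with $x_\ell>1$. On the ray $x>1$, $v=0$, the function $G_2-G_1-4\ell x$ has the sign of $x_\ell-x$.*

*(c) Along $\Gamma_\ell$ we have $G_1'>\ell>G_2'$ and $G_1'+G_2'>2\ell$, and $S$ decreases strictly.*

*Proof.* Put $K(s)=G(s)-\ell s$. The equation is $K(s_1)=K(s_2)$. By Lemma 1(a), $K$ increases from $-\infty$ on $(0,s_\ell)$ and decreases afterwards. So the solutions with $s_1<s_2$ form a curve $s_1=s_1(s_2)$, $s_2>s_\ell$. On it, with $K_i'=K'(s_i)$,

$$K_1'>0>K_2',\qquad \frac{ds_1}{ds_2}=\frac{K_2'}{K_1'}<0 .$$

We claim that

$$r_1K_1'+r_2K_2'>0. \tag{9}$$

Write $r_1=\rho e^{-\theta}$ and $r_2=\rho e^{\theta}$, and put $D_n=(r_1^{-n}-r_2^{-n})/(s_2-s_1)>0$. Then $\ell=bD_5-D_3$. Moreover,

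$$\frac n2\,\frac{r_1^{-n-1}+r_2^{-n-1}}{r_1+r_2}=R_nD_n,\qquad R_n=\sinh\theta\,\big(n\coth n\theta\,\cosh\theta+n\sinh\theta\big).$$

The factor $R_n$ increases with $n$, and $R_1=\cosh2\theta>1$. Therefore

$$\frac{r_1G_1'+r_2G_2'}{r_1+r_2}=bR_5D_5-R_3D_3>R_3\,\ell\ge\ell,$$

which is (9).

By (9), $r_1+r_2$ increases strictly along the curve, from $2\sqrt{s_\ell}$ to $\infty$. The difference $r_2-r_1$ increases strictly from $0$ to $\infty$. The quadrant is described by $0<r_2-r_1<2<r_1+r_2$, so these conditions select one arc with the stated ends. On the ray, $K(s_2)-K(s_1)$ is positive near $x=1$, negative for large $x$, and vanishes only once. This proves (a) and (b).

Since $r_1<r_2$ and $K_2'<0$, (9) also gives $K_1'+K_2'>0$. Hence $s_1+s_2$, and with it $r_0$, increases along the arc. It remains to show that

$$\frac{d(G_1+G_2)}{ds_2}=\frac{G_1'K_2'+G_2'K_1'}{K_1'}=\frac{2G_1'G_2'-\ell(G_1'+G_2')}{K_1'}$$

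is negative. If $G_2'\le0$, this is clear from the middle expression.

If $G_2'>0$, note that $\ell$ is the mean of $G'$ over $[s_1,s_2]$. Jensen's inequality and the convexity of $1/G'$ give

$$\frac1\ell\le\operatorname{mean}\Big(\frac1{G'}\Big)<\frac12\Big(\frac1{G_1'}+\frac1{G_2'}\Big).$$

This is the required inequality. ∎

Denote the end point of $\Gamma_0$ by $x_c$. Solving $g(x-1)=g(x+1)$ for $b$ shows that $x_c$ is the unique root greater than $1$ of

$$b=\frac{(x^2-1)^2(3x^2+1)}{5x^4+10x^2+1}. \tag{10}$$

Put $\beta_{xy}=\infty$ if $(1-b)x_c^3\ge1$. Otherwise put

$$\beta_{xy}=\max\Big\{0,\ \frac{\lambda_0-2g(x_c+1)}{x_c^{-3}+b-1}\Big\}. \tag{11}$$

**Theorem 3.** *The $xy$-plane contains exactly four libration points $L_{xy}$ off the axes if $b>0$ and $\beta<\beta_{xy}$, and none otherwise. For $b>0$, the condition $\beta<\beta_{xy}$ is equivalent to $\Phi(x_c)>0$.*

*Proof.* The equations are $G_1=G_2$ and $S=\lambda$. For $b\le0$ the first one forces $x=0$.

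Let $b>0$. We show that $S>\lambda$ at the start of $\Gamma_0$.

- If $b\ge3/5$, the arc starts at $x=0$, $y^2=5b/3-1$. There $2G(5b/3)\ge2G(2)>\lambda_0$. Also $y^{-3}>1-b$, because $y<1$ when $b<1$.
- If $b<3/5$, it starts at some $x\in(0,1)$, where $5b/3<s_2<4$. There $S=\beta x^{-3}+2G_2>\beta+2G(4)>\lambda$.

By Lemma 2(c), the arc contains at most one solution, and it contains one exactly when $S<\lambda$ at $x_c$. At that point

$$\frac{\Phi(x_c)}{x_c}=\lambda-S=\lambda_0-2g(x_c+1)+\beta(1-b-x_c^{-3}).$$

By Lemma 1(d), this is positive exactly when $\beta<\beta_{xy}$. ∎

### 3.2 Out-of-plane libration points

For $1<b<2$ put

$$\beta_z=\frac45\Big(\frac35\Big)^{3/2}\frac{(b-1)^{5/2}}{b^{3/2}}, \tag{12}$$

and put $\beta_z=0$ for $b\le1$. For $b>0$, define $\xi(\beta)>1$ and $E(\beta)$ by

$$\beta=-\xi^3\big[g(\xi-1)+g(\xi+1)\big],\qquad E=\lambda\xi-\beta\xi^{-3}-2g(\xi+1). \tag{13}$$

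The proof below shows that $\xi$ is well defined and that $E$ has at most one zero in $(0,\beta_{\max})$. Let $\beta_{xz}$ be this zero, or $0$ if there is none.

**Theorem 4.** *There are no out-of-plane points for $b\le0$. For $b>0$ they are the following.*

*(i) The positive $z$-axis contains two points $L_z$ if $\beta<\beta_z$, one if $\beta=\beta_z$, and none if $\beta>\beta_z$.*

*(ii) The $xz$-plane contains exactly four points $L_{xz}$ off the axes if $\beta<\beta_{xz}$, and none otherwise.*

*Proof.* The equations are $y=0$, $S=0$ and $G_2-G_1=\lambda x$. For $b\le0$ we have $S>0$.

(i) With $s=z^2$, the equation is $\beta=2s^{3/2}(b-1-s)(1+s)^{-5/2}$, which requires $0<s<b-1$. The right side vanishes at both ends of this interval. Its only critical point is $s=3(b-1)/(2b+3)$, where its value is (12).

(ii) Take $\ell=\lambda/4$. We first show that $S>0$ at the start of $\Gamma_\ell$.

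- If $b\ge1$, then $\ell\le1/32<b^{-5/2}=G'(b)$, so $s_\ell>b\ge1$. The arc starts on the $z$-axis, where $G_1=G_2>0$.
- If $b<1\le s_\ell$, it again starts on the $z$-axis with $G_1=G_2>0$.
- If $b<1$ and $s_\ell<1$, it starts at some $x\in(0,1)$. There $S=\beta x^{-3}+2g(1+x)-\lambda x>0$ by Lemma 1(c).

So the arc contains at most one solution, and it contains one exactly when $S<0$ at $x_\ell$.

On the ray $x>1$, the inequality $S<0$ means $\beta<N(x)$, where

$$N(x)=\Big(\frac{x}{x-1}\Big)^3\Big(\frac{b}{(x-1)^2}-1\Big)-\Big(\frac{x}{x+1}\Big)^3\Big(1-\frac{b}{(x+1)^2}\Big).$$

We have $N(1^+)=\infty$, $N'<0$ on $(1,1+\sqrt b\,]$, and $N<0$ on $[1+\sqrt b,\infty)$. Hence $\xi$ is well defined, $\xi'<0$, and $S<0$ exactly on $(1,\xi)$.

At $x=\xi$ we have $\lambda x-(G_2-G_1)=E$. By Lemma 2(b), the condition $x_\ell<\xi$ is therefore equivalent to $E>0$.

Next,

$$E'=\big[(1-b)\xi-\xi^{-3}\big]+\big[\lambda+3\beta\xi^{-4}-2g'(\xi+1)\big]\xi' .$$

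The second bracket is positive, since $(\xi+1)^2>4>5b/3$. If the first bracket is non-negative, then

$$E=\beta\big[(1-b)\xi-\xi^{-3}\big]+\lambda_0\xi-2g(\xi+1)>0$$

by Lemma 1(d). Hence $E'<0$ at every zero of $E$, and there is at most one zero.

Finally, $E<0$ near $\beta_{\max}$. For $b\le1$ this is because $\xi\to1$ and $E\to-\infty$. For $b>1$ it is because $\lambda\to0$. So $E>0$ exactly when $\beta<\beta_{xz}$. ∎

### 3.3 The total number

**Corollary 1.** *For $A\ge0$ there are exactly six libration points. For $A<0$ there are at most 14 in the plane of the primaries and at most 22 in space. Away from the thresholds, the in-plane number is 6, 10 or 14. Both upper bounds are attained at $\beta=10^{-3}$, $A=-1/5$.*

*Proof.* Let $b>0$. Besides $L_{y1}^\pm$, there are four in-plane groups of at most four points each: the inner points, the outer points, the additional points of the $y$-axis, and $L_{xy}$.

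The first group needs $b<34/65$ and the third needs $b>14/15$, so they never coexist. If there is no outer point, then $\Phi(x_c)>0$ and $L_{xy}$ exists. Theorem 4 adds at most eight points.

Now take $\beta=10^{-3}$ and $b=6/5$, so that $\lambda=0.0998$.

- There are four outer points, because $b>b_*$.
- There are four points on the $z$-axis, because $\beta_z>0.005$.
- Consequently $h$ takes negative values in $(0,1)$, and the $y$-axis carries six points.
- From $g(x_c-1)=g(x_c+1)>0$ we get $x_c>2$. So $S(x_c)<\beta+2/27<\lambda$, and $L_{xy}$ exists.
- From $N(2)>8(1/5-1/27)>\beta$ we get $\xi>2$. So $E>2\lambda-\beta-2/27>0$, and $L_{xz}$ exists.

This gives 14 in-plane points and 22 in total. ∎

## 4 The stability of the libration points

We call a point *unstable* if the linearized system has an eigenvalue with positive real part, which implies nonlinear instability. We call it *linearly stable* if all solutions of the linearized system are bounded.

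At a point with $z=0$ or $x=y=0$, the linearized vertical motion decouples. If $p,q$ are the eigenvalues of the in-plane Hessian, the in-plane characteristic equation is

$$\mu^4+(4-p-q)\mu^2+pq=0. \tag{14}$$

We use three standard consequences.

- **(S1)** If $pq<0$, the point is unstable.
- **(S2)** If $p,q>0$ and $W_{zz}<0$, the point is linearly stable when $\sqrt p+\sqrt q<2$ and unstable when $\sqrt p+\sqrt q>2$.
- **(S3)** If $p,q,W_{zz}<0$, then $W$ has a strict local maximum. The Jacobi integral then has a strict local maximum in phase space, so the point is Lyapunov stable.

### 4.1 Off-axis and out-of-plane points

**Theorem 5.** *For all admissible parameters, the points $L_{xy}$, $L_z$ and $L_{xz}$ are unstable.*

*Proof.* Consider $M=\lambda^{-1}\sum c_id_id_i^T$ as a $2\times2$ matrix in the plane through the particle and the $x$-axis. The Cauchy–Binet formula gives

$$\lambda^2\det M=v^2\big[c_0(c_1+c_2)+4c_1c_2\big]. \tag{15}$$

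*The points $L_{xy}$.* Here $S=\lambda$, so the in-plane Hessian is $M$. Lemma 2(c) gives $c_1<0<c_2$ and $c_1+c_2<0$. Hence $\det M<0$ and (S1) applies.

*The points $L_z$.* Here $S=0$, and the in-plane Hessian is $\mathrm{diag}(1-4G_1'/\lambda,\,1)$. We have $s_1<b$ and $b>1$, so $G_1'>b^{-5/2}>1/32>\lambda/4$. Again (S1) applies.

*The points $L_{xz}$.* We first show that

$$\det M<0,\qquad \operatorname{tr}M<-1 .$$

From $G_1<G_2$ and $G_1+G_2<0$ we get $s_1<b$. Suppose that $s_2<5b/3$.

- If $b\ge1$, the concavity of $G$ on $(0,5b/3]$ gives
$$\frac\lambda4=\frac{G_2-G_1}{s_2-s_1}\ge\frac{G(5b/3)-G(b)}{2b/3}=\Big(\frac{5b}3\Big)^{-5/2}>\frac1{32}.$$
This contradicts $\lambda\le1/8$.
- If $b<1$, then $x^2\le r_0^2<1/3$ and $G_2\ge g(1+x)$. Lemma 1(c) gives the contradiction
$$\lambda x=\beta r_0^{-3}+2G_2>\beta(1-b)x+\lambda_0x=\lambda x .$$

Therefore $c_2\ge0$. Lemma 2(c) and (15) now give $\det M<0$.

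Since $S=0$, (4) gives $\operatorname{tr}M=-2T/\lambda$. If $x\ge1/2$, then $\lambda/2\le G_2-G_1<T$. If $x<1/2$, then $r_0^2=s_1+2x-1<b$, and $S=0$ yields

$$T=\beta r_0^{-3}+r_1^{-3}+r_2^{-3}>(\beta+1)\,b^{-3/2}>\beta(1-b)+\tfrac14>\lambda .$$

In both cases $\operatorname{tr}M<-1$.

The Hessian has entries $W_{xx}=1+M_{11}$, $W_{yy}=1$, $W_{zz}=M_{22}$ and $W_{xz}=M_{12}$, the others being zero. With $w=-\mu^2$, the characteristic equation is

$$P(w)=(w-1)^2(w+M_{22})+(w+1)\big[M_{11}(w+M_{22})-M_{12}^2\big]=0. \tag{16}$$

It suffices to show that the cubic $P$ has a root outside $[0,\infty)$.

Suppose $M_{12}=0$. Then $M_{11}M_{22}<0$ and $P=(w+M_{22})\big[(w-1)^2+M_{11}(w+1)\big]$. If $M_{22}>0$, the first factor has a negative root. If $M_{11}>0$, the second factor has no root in $[0,\infty)$.

Suppose $M_{12}\ne0$. The bracket in (16) is affine in $w$, and it is negative at $w=0$ and at $w=-M_{22}$. So $P<0$ whenever $0\le w\le-M_{22}$. For $w\ge0$ with $w>-M_{22}$, the polynomial $P$ has the sign of

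$$\varphi(w)=\frac{(w-1)^2}{w+1}+M_{11}-\frac{M_{12}^2}{w+M_{22}} .$$

For $w\le1$ we have $\varphi<1-w+M_{11}<1+\operatorname{tr}M<0$. For $w>1$ we have $\varphi'>0$. So $P$ has at most one root in $[0,\infty)$, and that root is simple. ∎

### 4.2 The collinear points

Let $x_j$ denote the abscissa of $L_{xj}$, $j=1,\dots,4$. We assume that these zeros are simple.

**Theorem 6.** *For $b\le0$, all collinear points are unstable. For $b>0$, the point $L_{x4}$ is unstable and $L_{x3}$ is Lyapunov stable whenever they exist. The outer points behave as follows.*

| Position of $x_c$ | $L_{x2}$ | $L_{x1}$ |
|---|---|---|
| $x_c<x_2$ | Lyapunov stable | unstable |
| $x_2<x_c<x_1$ | unstable | unstable |
| $x_1<x_c$ | unstable | linearly stable |

*In particular, for $\beta\neq\beta_{xy}$, one of the two outer points is stable if and only if the points $L_{xy}$ exist.*

*Proof.* At a collinear point the Hessian is diagonal. By (3) and (4),

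$$p=W_{xx}=\frac{\Phi'}{\lambda},\qquad q=W_{yy}=\frac{G_2-G_1}{\lambda x},\qquad W_{zz}=q-1. \tag{17}$$

For $b\le0$ we have $p>0>q$, and (S1) applies.

At an inner point with $b>0$ we have $b<34/65$. Hence $5b/3<s_2<4$ and $2G_2>2G(4)>\lambda_0$. If $G_1\le G_2$, then

$$\Phi\le x\,(\lambda-\beta x^{-3}-2G_2)<0,$$

which is impossible. So $q<0$. The signs of $\Phi'$ in Theorem 1, together with (S1) and (S3), settle $L_{x4}$ and $L_{x3}$.

At an outer point, $q$ has the sign of $x_c-x$ by Lemma 2(b). This settles every entry of the table except $L_{x1}$ with $x_1<x_c$, where $p,q>0$.

In that case $\lambda q<G_2-G_1<T$. The trace formula (4) gives

$$p=3-2q-\frac{2T}{\lambda}<3-4q .$$

Thus $q<3/4$, so $W_{zz}<0$. By the Cauchy–Schwarz inequality,

$$\sqrt p+\sqrt q\le\sqrt{p+4q}\,\sqrt{5/4}<\frac{\sqrt{15}}{2}<2 ,$$

and (S2) applies. The last assertion follows from Theorem 3, since $\Phi<0$ exactly on $(x_2,x_1)$ within $(1,\infty)$. ∎

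### 4.3 The points of the $y$-axis

**Theorem 7.** *(i) Whenever they exist, $L_{y3}$ is unstable and $L_{y2}$ is Lyapunov stable.*

*(ii) For each $b<2$ there is a number $\beta_s\in[0,\beta_{\max})$ such that $L_{y1}$ is unstable for $\beta<\beta_s$ and linearly stable for $\beta>\beta_s$. If $\beta_s>0$, it is the unique solution of $\sqrt p+\sqrt q=2$, with $p,q$ given by (18).*

*Proof.* Put $\sigma=1+y^2$. The Hessian is diagonal, with

$$p=W_{xx}=-\frac{4G'(\sigma)}{\lambda},\qquad q=W_{yy}=-\frac{2y^2h'(y^2)}{\lambda},\qquad W_{zz}=-1. \tag{18}$$

(i) At $L_{y2}$ and $L_{y3}$ we have $\sigma<2$. Equation (8) gives $2G(\sigma)<\lambda_0<2G(2)$, so $G'(\sigma)>0$ and $p<0$. Moreover, $h'<0$ at $L_{y3}$ and $h'>0$ at $L_{y2}$. Now apply (S1) and (S3).

(ii) At $L_{y1}$ we have $p,q>0$ by Theorem 2. Put

$$\varepsilon=\frac{2G(\sigma)}{\lambda}\in(0,1),\qquad \delta=\frac{4b\,\sigma^{-5/2}}{\lambda}.$$

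From (8) and (18),

$$p=\frac{\varepsilon(3\sigma-5b)}{\sigma(\sigma-b)},\qquad \delta=\frac{2b\varepsilon}{\sigma-b},\qquad q=3(1-\varepsilon)+y^2p=3-p-\delta. \tag{19}$$

Let $\Theta=\sqrt p+\sqrt q$, a smooth function of $\beta$. As $\beta\to\beta_{\max}$, either $\lambda\to\infty$ (if $b<1$) or $y^3>\beta/\lambda\to\infty$ (if $b\ge1$). In both cases $p,\delta\to0$, so $\Theta\to\sqrt3<2$. By (S2), it is enough to prove that

$$\Theta=2\quad\Longrightarrow\quad\frac{d\Theta}{d\beta}<0 .$$

*Step 1: the derivative.* Define

$$k=(1-b)y^3,\qquad c=\frac{5y^2}{\sigma q},\qquad \tau=c(1-k),\qquad \eta=\frac\delta p=\frac{2b\sigma}{3\sigma-5b}.$$

Let a dot denote $\lambda y^3\,d/d\beta$. Differentiating (1) and (8) gives $\dot\lambda/\lambda=k$ and $5\dot\sigma/(2\sigma)=\tau$. Hence

$$\dot\delta=-(k+\tau)\,\delta,\qquad \dot p=-\Big(k+\tau-\frac{\eta\tau}{\sigma}\Big)p .$$

Suppose that $\Theta=2$, and write $\sqrt p=a\in(0,2)$ and $\sqrt q=2-a$. By (19),

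$$\delta=1-2(1-a)^2,\qquad \Big(\frac1a-2\Big)^2=2-\eta. \tag{20}$$

Using $\dot q=-\dot p-\dot\delta$, we obtain

$$D:=-2\sqrt q\,\dot\Theta=(1-2a)(k+\tau)-2a(1-a)\,\frac{\eta}{\sigma}\,\tau. \tag{21}$$

We must show that $D>0$. We shall also use two consequences of (8):

$$\lambda_0-2G(\sigma)=\beta y^{-3}(1-k),\qquad (1-\varepsilon)k=\frac{\beta(1-b)}{\lambda}<1. \tag{22}$$

*Step 2: the case $k\le1$.* Here $2G(\sigma)\le\lambda_0$. If $b\le0$, then $\sigma\le2$ and $2G(\sigma)\ge2G(2)>\lambda_0$, a contradiction. So $b>0$. Theorem 2 and Lemma 1(b) then give $\sigma>4$.

With $r=\sqrt\sigma$, the inequality $2G(\sigma)\le\lambda_0$ becomes

$$\frac b\sigma\le\frac{2(r^3-8)}{r^5-16}.$$

The following two polynomials are positive for $r>0$:

$$3r^5-32r^3+208,\qquad r^2(r^3-30r+64)+96 .$$

Indeed, the first has minimum $208-12.8\,(6.4)^{3/2}>0$, and $r^3-30r+64\ge64-20\sqrt{10}>0$. The first polynomial gives $b/\sigma<3/16$. The second gives $(4\sigma+15)\,b/\sigma<9$. Consequently,

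$$\frac\eta\sigma<\frac2{11},\qquad \delta<\frac{6}{13},\qquad \eta<\frac32 .$$

Since $y>1$, (19) gives $q>p$, so $a<1$. The first equation in (20) then gives $a<1/2$. The second gives $1/a>2+1/\sqrt2$, so $a<0.37$.

If $0\le k\le1$, then $k$ and $\tau$ are non-negative and not both zero. Therefore

$$D\ge(1-2a)k+\Big(1-2a-\frac1{11}\Big)\tau>0 .$$

If $k<0$, then $b>1$, so $\sigma>5$ and $c>4/q$. Thus $k=1-\tau/c>-\tau q/4$, and $k+\tau>\tau a(4-a)/4$. Therefore

$$D>\tau a\Big[\frac{(1-2a)(4-a)}{4}-\frac{4(1-a)}{11}\Big]=\frac{\tau a}{44}\,(28-83a+22a^2).$$

This is positive for $a<0.37$.

*Step 3: the case $k>1$.* Here $b<1$ and $2G(\sigma)>\lambda_0$. This forces $\sigma<6$, because for $\sigma\ge6$,

$$\frac{16(\sigma-b)}{2-b}\le16(\sigma-1)<\sigma^{5/2}.$$

We claim that $\eta<1$ and $a<1/3$.

Let $0\le b<1$. Then $y>1$, so $q>p$ and $a<1$. Since $y^3(4-y^2)\le4y<7+2y^2$, we have

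$$b<1-y^{-3}<\frac{3\sigma}{2\sigma+5}.$$

This says that $\eta<1$, and (20) gives $a<1/3$.

Let $b<0$. Then $\eta<0$ and $\delta<0$, so $|1-a|>1/\sqrt2$ by (20). Suppose that $a>1+1/\sqrt2$. Then $p>2.9$ and $q<0.09$, so (19) gives $\varepsilon>0.97$ and $y^2<1/30$. From $k>1$ we get $1-b>160$, and hence $(3\sigma-5b)/(\sigma-b)>4.9$. Then

$$p>0.97\cdot4.9\cdot\tfrac{30}{31}>4,$$

which contradicts $a<2$. So $a<1-1/\sqrt2<1/3$, and the claim is proved.

By (19), $\varepsilon=p(\sigma+\eta)/3<7/27$. Also $c<5/q<9/5$. By (22),

$$|\tau|=c(k-1)<c\,\varepsilon k<k/2 .$$

Finally, $\tau<0$ and $\eta/\sigma>-2/5$. Hence (21) gives

$$D>\frac k2\Big[1-2a-\frac45a(1-a)\Big]>\frac k2\Big(\frac13-\frac8{45}\Big)>0 .$$

This completes the proof. ∎

## 5 The regions of possible motion

The classification determines when the zero-velocity surfaces can confine the particle away from all three primaries.

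**Corollary 2.** *Assume that the parameters lie on none of the thresholds. The region $\{2W\ge C\}$ in $\mathbb R^3\setminus\{P_0,P_1,P_2\}$ has a compact component for some $C$ if and only if $b>0$ and one of the following holds:*

- $\beta<\beta_{\rm in}$;
- $\beta<\beta_y$;
- *the outer points exist and $x_c<x_2$.*

*Proof.* The region is semi-algebraic, so it has finitely many components. The maximum of $W$ on a compact component is therefore a local maximum of $W$. Conversely, a non-degenerate local maximum is surrounded by a compact component when $C$ is slightly below its critical value.

By Sec. 4, the non-degenerate maxima are $L_{x3}$, $L_{y2}$, and $L_{x2}$ when $x_c<x_2$. At every other libration point the Hessian has a positive eigenvalue. ∎

## 6 Concluding remarks

For oblate or spherical primaries there are always six libration points, and only $L_{y1}^\pm$ can be stable. For prolate primaries, away from the thresholds, the classification is as follows.

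| Family | Number | Exists if and only if | Stability |
|---|---|---|---|
| $L_{x3},L_{x4}$ | 4 | $\beta<\beta_{\rm in}$ (needs $A>-17/195$) | $L_{x3}$ Lyapunov stable, $L_{x4}$ unstable |
| $L_{x1},L_{x2}$ | 4 | $b>b_*$ or $\beta\notin[\beta^-,\beta^+]$ | one pair stable exactly when $\beta<\beta_{xy}$ |
| $L_{y1}$ | 2 | always | linearly stable exactly when $\beta>\beta_s$ |
| $L_{y2},L_{y3}$ | 4 | $\beta<\beta_y$ (needs $A<-7/45$) | $L_{y2}$ Lyapunov stable, $L_{y3}$ unstable |
| $L_{xy}$ | 4 | $\beta<\beta_{xy}$ | unstable |
| $L_z$ | 4 | $\beta<\beta_z$ (needs $A<-1/6$) | unstable |
| $L_{xz}$ | 4 | $\beta<\beta_{xz}$ | unstable |

The results compare with those of Suraj et al. (2020) in the following ways.

- The instability of the off-axis points, observed there for selected $\beta$, holds for all admissible parameters. Their question on the existence of out-of-plane points is answered by Theorem 4.
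- The stability of $L_{x3}$, and of $L_{x2}$ when $x_c<x_2$, is nonlinear and holds in space.
- The points $L_{y2},L_{y3}$ do not appear in that work. They include a further Lyapunov stable pair.
- For $\beta=1000$, no collinear points are reported there on $-0.098<A<0$. This fails near $A=0$. At $A=-10^{-4}$, substitution in (5) gives $\Phi(0.95)>0>\Phi(1.05)$, so there are eight.
- For every fixed $\beta$, including $\beta=0.1$, the points $L_{y1}^\pm$ are linearly stable when $A$ is close to its lower limit. Indeed, $y^3>\beta/\lambda\to\infty$ there, so $\Theta\to\sqrt3$ by (19).

We have not decided the nonlinear stability of the points covered by (S2), nor the stability of the degenerate points of the $x$- and $y$-axes at the thresholds. The Newton–Raphson basins of convergence are not treated.

The spatial statements refer to the potential (2) adopted by Suraj et al. (2020). The full quadrupole field of a spheroid adds the term $\lambda^{-1}bz^2(r_1^{-5}+r_2^{-5})$ to $W$. This term does not change the in-plane points or their stability within the plane. It does change the out-of-plane problem, and it makes the in-plane maxima vertically unstable, since then $\Delta W=2$.
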